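\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\pint}{\int^{\prime}}

\title{Symmetry breaking in the quantum bright soliton:\\ exact results}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{1964: a bound state of $N$ bosons}
Take $N\geq2$ bosons of mass $m$ on a line, with the attractive interaction
$g\,\delta(z_i-z_j)$, $g<0$. We use $l=2\hbar^2/[(N-1)m|g|]$ as the unit of length
and set $\hbar=1$. The ground state is McGuire's bound state \cite{McGuire},
\be
\Psi(z_1,\ldots,z_N)={\cal N}\exp\Big[-\kappa\sum_{i<j}|z_i-z_j|\Big],
\qquad \kappa=\frac1{N-1}.
\label{eq:Psi}
\ee
It is translation invariant. Hartree theory instead puts every atom in the soliton
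\be
\psi(z)=\frac{1}{\sqrt2\,\cosh z},
\ee
and restores the symmetry by averaging over the position of this soliton.

\subsection{How good is the symmetry breaking description?}
Castin \cite{Castin}, and Castin and Herzog \cite{CH}, expected this description to
hold for few-body observables at large $N$. They tested it on the population of the
zero momentum state and on the mean density at fixed center of mass. The pair
distribution at fixed center of mass was later obtained in \cite{Castin09}.
Overlaps with the Hartree state were studied in \cite{HWG}, and the one-body density
matrix of localized solitons in \cite{AB}. Bogoliubov theory predicts a small depletion,
independent of $N$ \cite{SA}.

On the rigorous side, the quantum de Finetti method describes the weak limits of $k$-body
density matrices for fixed $k$, without a rate \cite{LNR}. Brooks and Seiringer \cite{BS}
treat a class of translation invariant gases which includes the present one. They obtain the
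energy up to $o(1)$ and construct approximate ground states that are completely condensed.
Expansions in $1/N$ are known for trapped gases with a unique Hartree minimizer \cite{BPS}.
The rate $k/N$ is known in classical problems \cite{DF,Lacker}.

These works leave three questions open. Can symmetry breaking be made exact at finite $N$?
How many atoms may one observe before the usual description fails? How large is the
error when it does fail?

\subsection{What is obtained here}
We answer the three questions. The definitions are made precise in \S\ref{sec:def}.

Let $b(u)$, $0\leq u\leq 1$, be a standard Brownian bridge from $0$ to $0$ in
$\mathbb R^d$. For $\mu>0$ we define a random probability density $f_{d,\mu}$ on the line by
\be
Z(u)=\int_{1/2}^u\frac{du'}{\mu|b(u')|^2},\qquad f_{d,\mu}(Z(u))=\mu|b(u)|^2 .
\label{eq:f}
\ee
It is the density of $Z(u)$ when $u$ is uniform on $(0,1)$. We also need the ground state
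after a random phase of variance $v|z-z'|$ has been imprinted on it:
\be
\rho_v(z;z')=\Psi(z)\Psi(z')\;\E\exp\Big\{i\sqrt v\sum_{j=1}^N[B(z_j)-B(z_j')]\Big\},
\label{eq:rhov}
\ee
where $B$ is a standard two-sided Brownian motion.

\medskip\noindent{\bf Theorem 1 (exact symmetry breaking).} {\sl For every $N\geq2$,
\begin{align}
\Psi(z)&\propto\int da\;\E\prod_{j=1}^N f_{N+2,\,2\kappa}(z_j-a)^{1/2},
\label{eq:super}\\
\rho_\kappa(z;z')&=\int da\;\E\prod_{j=1}^N
f_{2N+2,\,\kappa}(z_j-a)^{1/2}f_{2N+2,\,\kappa}(z'_j-a)^{1/2}.
\label{eq:mix}
\end{align}
Moreover $\rho_v$ is a statistical mixture of Hartree states if and only if $v\geq\kappa$.}

\medskip
In physical units the threshold is $v=m|g|/2\hbar^2$, whatever $N$ is. A phase does not
affect positions, so Eq.(\ref{eq:mix}) shows that the $N$ positions in the exact ground state
are independent draws from one random profile.

Next let $D(k,N)$ be the trace distance between the exact state of $k$ of the atoms and
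the averaged Hartree soliton, and let $F(k,N)$ be their fidelity. Let
$D_*(k,N)\leq D(k,N)$ be the distance to the set of {\sl all} mixtures of Hartree states.

\medskip\noindent{\bf Theorem 2 (optimal rate).} {\sl There are numerical constants
$c,C>0$ such that
\be
D(k,N)\leq C\frac kN\quad(1\leq k<N),\qquad D_*(k,N)\geq c\frac kN\quad(2\leq k<N).
\ee}

The usual description is therefore asymptotically exact if and only if $k/N\to0$.
For $k\geq2$ no other choice of orbitals improves the order of the error.

\medskip\noindent{\bf Theorem 3 (crossover).} {\sl If $N\to\infty$ with
$k/N\to\alpha\in(0,1)$, then
\be
F(k,N)\to\pi\alpha\left[\frac{1-\alpha}
{3\cos\left(\frac\pi2\sqrt{1+4\alpha}\right)\cos\left(\frac\pi2\sqrt{9-4\alpha}\right)}\right]^{1/2},
\label{eq:Falpha}
\ee
and $D(k,N)$ has the limit (\ref{eq:Dalpha}). The squared normalized overlap $F_N$ of $\Psi$ with
the coherent superposition $\int da\prod_j\psi(z_j-a)$ satisfies
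\be
F_N\to\frac{\pi}{2\sqrt3\,|\cos(\pi\sqrt5/2)|}=0.973\ldots
\label{eq:FN}
\ee}

All these statements concern the ground state in free space. In what follows $c$ and $C$ are
positive constants, independent of $k$ and $N$, which may change from line to line.
We do not optimize them.

\section{How to compare delocalized states}
\label{sec:def}

\subsection{Integrals per unit length}
We write $z+a$ for a common shift of all coordinates. A {\sl gauge} is a weight $w(z)\geq0$,
possibly a Dirac distribution, with $\int da\,w(z+a)=1$. For a translation invariant
function $H$ we set
\be
\pint H=\int dz\;w(z)H(z).
\ee
The result does not depend on $w$: insert $\int da\,\tilde w(z+a)=1$ and shift the variables.
For the same reason $\pint$ is unchanged by a shift of any one coordinate. One also has
$\pint\!\int da\,h(z+a)=\int dz\,h(z)$.

Let $\Delta_j$ be the gap between the $j$-th and $(j+1)$-th atoms from the left. Then
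$\sum_{i<j}|z_i-z_j|=\sum_j j(N-j)\Delta_j$. The normalization $\pint\Psi^2=1$ gives
\be
{\cal N}^2=(2\kappa)^{N-1}(N-1)!/N .
\label{eq:norm}
\ee
Under the law $\Psi^2$, which is that of the one-dimensional self-gravitating gas
\cite{Rybicki}, the order of the atoms is uniform. The gaps are independent of this order and of
each other, and $\Delta_j$ is exponential with rate $2\kappa j(N-j)$. In particular
\be
\pint|z_1-z_2|\,\Psi^2=\frac{N-1}{N}\leq1 .
\label{eq:dist}
\ee

\subsection{Mixtures of Hartree states}
By a mixture of Hartree states we mean a kernel
\be
\int d\nu(\phi)\int da\prod_j\phi(z_j-a)\phi^*(z_j'-a),
\ee
where $\nu$ is a probability measure on normalized orbitals. A bounded $k$-body observable $O$
is called {\sl invariant} if it commutes with the total momentum $P$ of the $k$ atoms.
Its mean in the mixture is $\int d\nu\,\langle\phi^{\otimes k}|O|\phi^{\otimes k}\rangle$.
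The prescription of \cite{Castin} takes the single orbital $\psi$. We put $\Phi=\psi^{\otimes k}$.

\subsection{The exact state of $k$ atoms}
For $k<N$ write $z=(x,y)$, where $y$ collects the last $M=N-k$ positions. Choose a gauge
depending on $y$ only. Then
\be
\Gamma(x;x')=\int dy\;w(y)\Psi(x,y)\Psi(x',y)
\label{eq:Gamma}
\ee
is a density matrix of unit trace. For invariant $O$ the function
$\langle\Psi(\cdot,y)|O|\Psi(\cdot,y)\rangle$ is translation invariant, so $\Tr[O\Gamma]$
does not depend on the gauge. It is the exact mean of $O$. We define
\be
D(k,N)=\frac12\sup_O\big|\Tr[O\Gamma]-\langle\Phi|O|\Phi\rangle\big|,
\ee
the supremum being over invariant Hermitian $O$ with $\|O\|\leq1$. We define $D_*$ in the same
way with a mixture in place of $\Phi$, and take the infimum over $\nu$.

Any vector $\varphi$ decomposes over the values of $P$, with
$\int dP\,\|\varphi(P)\|^2=\|\varphi\|^2$. A Hermitian trace class operator
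$A=\sum_j a_j|\varphi_j\rangle\langle\varphi_j|$ has diagonal blocks
$A(P)=\sum_ja_j|\varphi_j(P)\rangle\langle\varphi_j(P)|$, and
\be
\int dP\,\|A(P)\|_1\leq\|A\|_1 .
\label{eq:contract}
\ee
Averaging over translations keeps exactly these blocks. Invariant observables are the block
diagonal ones, so $\Gamma(P)$ is gauge independent. The distance and the fidelity read
\begin{align}
D(k,N)&=\frac12\int dP\;\big\|\Gamma(P)-|\Phi(P)\rangle\langle\Phi(P)|\big\|_1,
\label{eq:D}\\
F(k,N)^{1/2}&=\int dP\;\langle\Phi(P)|\Gamma(P)|\Phi(P)\rangle^{1/2}.
\label{eq:F}
\end{align}

\section{Exact symmetry breaking with a random profile}

\subsection{Reminder on Bessel processes}
We use the following classical fact \cite{PY,GY}.

\medskip\noindent{\bf Reminder:} {\sl Let $q>0$ and let $X$ solve
\be
dX=(2-2q)\,ds+2\sqrt X\,dW,\qquad X(0)=1,
\label{eq:besq}
\ee
where $W$ is a Brownian motion. Then $X$ first reaches $0$ at a time $T$ with density
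\be
h_q(T)=\frac{T^{-q-1}e^{-1/(2T)}}{2^q\,\Gamma(q)}.
\ee
Given $T$, the path is a squared Bessel bridge of dimension $2q+2$ from $1$ to $0$ of duration $T$.
In integer dimension this is the squared modulus of a Brownian bridge from a unit vector to the origin.}

\medskip\noindent In this section $\Gamma(q)$ is Euler's function.

\subsection{Correlation functions of the profile}
Let $q_1,\ldots,q_n>0$ have sum $q$, with $d=2q+2$ an integer, and let $f=f_{d,\mu}$.
We claim that
\be
\int da\;\E\prod_{i=1}^n f(z_i-a)^{q_i}
=\frac{(2\mu)^{q-1}\Gamma(q)}{q}\exp\Big[-2\mu\sum_{i<j}q_iq_j|z_i-z_j|\Big].
\label{eq:master}
\ee
Moments of the exponential of a Brownian motion have long been related to (\ref{eq:Psi}) in
the theory of directed polymers \cite{Parisi}. What matters here is that $f$ is
{\sl normalized}, so that $\sqrt f$ is an orbital.

{\bf Proof:} Take $z_1\leq\ldots\leq z_n$. Substitute $z_1-a=Z(u)$, so that
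$|da|=du/(\mu\beta)$ with $\beta=|b(u)|^2$. The left-hand side becomes
\be
\int_0^1du\;\E\Big\{(\mu\beta)^{q-1}\prod_i
\Big[\frac{f(Z(u)+z_i-z_1)}{f(Z(u))}\Big]^{q_i}\Big\}.
\label{eq:palm}
\ee
The vector $b(u)$ is Gaussian, with variance $u(1-u)$ per component. The pair $(u,\beta)$
therefore carries the weight
\be
\frac{\mu^{q-1}\beta^{2q-1}e^{-\beta/[2u(1-u)]}}{\Gamma(q+1)[2u(1-u)]^{q+1}}\,du\,d\beta
=\frac{(2\mu)^{q-1}\Gamma(q)}{q}\;h_q(T_-)h_q(T_+)\,dT_-dT_+ .
\label{eq:weight}
\ee
Here $T_-=u/\beta$, $T_+=(1-u)/\beta$ and $du\,d\beta=\beta^3dT_-dT_+$.
This gives the prefactor of Eq.(\ref{eq:master}), multiplied by a probability law.

Given $(u,\beta)$, consider $X(s)=|b(u+\beta s)|^2/\beta$. By the Markov property and scaling,
it is a squared Bessel bridge of dimension $2q+2$ from $1$ to $0$ of duration $T_+$.
Since $T_+$ has the density $h_q$, the reminder shows that $X$ has the law (\ref{eq:besq}).

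Now put $z=Z(u+\beta s)-Z(u)$, that is $\mu z=\int_0^sds'/X(s')$. This is Lamperti's time
change \cite{Lamperti}. It\^o's formula gives $d\ln X=-2q\,ds/X+2\,dW/\sqrt X$, so
\be
\ln\frac{f(Z(u)+z)}{f(Z(u))}=2\tilde B(\mu z)-2q\mu z
\ee
with $\tilde B$ a standard Brownian motion. As $\ln X\to-\infty$ at the hitting time, $z$
runs over the whole half line. By symmetry, $Z$ almost surely maps $(0,1)$ onto $\mathbb R$.

It remains to average over the independent increments of $\tilde B$. With
$q_{>j}=\sum_{i>j}q_i$, the interval $[z_j,z_{j+1}]$ contributes to Eq.(\ref{eq:palm}) the factor
$\exp[-2\mu\,q_{>j}(q-q_{>j})(z_{j+1}-z_j)]$. The product of these factors is the
exponential in Eq.(\ref{eq:master}). $\Box$

\subsection{The wavefunction and the density matrix}
Take $N$ points with $q_i=1/2$, and $\mu=2\kappa$. Then $d=N+2$ and Eq.(\ref{eq:master}) is
Eq.(\ref{eq:super}). This is the counterpart, for the soliton, of the formula of \cite{Castin}
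expressing the spin singlet as a superposition of Hartree states.

Take next the $2N$ points $z_j,z_j'$ with $q_i=1/2$, and $\mu=\kappa$. Then $d=2N+2$, and the
prefactor is exactly ${\cal N}^2$ of Eq.(\ref{eq:norm}). The right-hand side of Eq.(\ref{eq:mix})
is thus $\Psi(z)\Psi(z')e^{-\kappa\Sigma/2}$, with
\be
\Sigma=\sum_{i,j}|z_i-z_j'|-\sum_{i<j}|z_i-z_j|-\sum_{i<j}|z'_i-z'_j| .
\ee
For coefficients $e_i$ of zero sum, $\sum_ie_iB(t_i)$ has variance
$-\sum_{i<j}e_ie_j|t_i-t_j|$. So $\Sigma$ is the variance of $\sum_j[B(z_j)-B(z_j')]$,
and Eq.(\ref{eq:mix}) follows.

For $v>\kappa$ we multiply the orbital $\sqrt f$ by an independent factor $e^{i\sqrt{v-\kappa}\,B}$.
The increments of $B$ are stationary, so this writes $\rho_v$ as a mixture of Hartree states.

\subsection{Can one use less noise?}
Let $p_j$ be the momentum of atom $j$, let $a>0$, and consider
\be
W=\langle\sin(ap_1)\sin(ap_2)\rangle
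=\tfrac12\langle\cos a(p_1-p_2)\rangle-\tfrac12\langle\cos a(p_1+p_2)\rangle .
\ee
In a mixture of Hartree states $W=\int d\nu\,\langle\phi|\sin ap|\phi\rangle^2\geq0$.

The kernel $\rho_v$ is real and symmetric. Omitting the coordinates $z_j=z_j'$ for $j\geq3$, we have
\begin{align}
\langle\cos a(p_1+p_2)\rangle&=\pint\rho_v(z_1,z_2;\,z_1+a,z_2+a),\\
\langle\cos a(p_1-p_2)\rangle&=\pint\rho_v(z_1,z_2+a;\,z_1+a,z_2).
\end{align}
Let $h=\max(a-|z_1-z_2|,0)$. It is the length of the intersection of $[z_1,z_1+a]$ and $[z_2,z_2+a]$.
We compare the second integrand with the first. All factors involving an atom $j\geq3$ cancel, and the
ratio of the wavefunction products is $e^{-2\kappa h}$. The variance $\Sigma$ is $2a-2h$ in the
second integrand and $2a+2h$ in the first. Hence
\be
W=\frac12\pint\rho_v(z_1,z_2;\,z_1+a,z_2+a)\left[e^{2(v-\kappa)h}-1\right].
\label{eq:W}
\ee
This is strictly negative for $v<\kappa$, which completes the proof of Theorem 1.

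We shall need a quantitative version for $v=0$ and $a=2$. Since $|\partial_j\ln\Psi|\leq1$, the
kernel in Eq.(\ref{eq:W}) is at least $e^{-4}\Psi^2$. Also $1-e^{-2\kappa h}\geq2\kappa he^{-4}$.
By Eq.(\ref{eq:dist}) the mean of $h$ is at least $1$. In the exact ground state, therefore,
\be
\langle\sin 2p_1\,\sin 2p_2\rangle\leq-e^{-8}\kappa .
\label{eq:Wbound}
\ee

\section{How many atoms may be observed?}
In this section the origin is placed on the $\lceil M/2\rceil$-th unobserved atom from the left:
$w(y)=\delta(y_{(\lceil M/2\rceil)})$. Locating the cloud by a median is also the strategy of \cite{BS}.
Both halves of Theorem 2 will follow from
\be
\|(1-\Gamma)\Phi\|\leq Ck/N .
\label{eq:key}
\ee
The left-hand side never exceeds $1$, so we may assume $k\leq N/2$ while proving this.

\subsection{Fluctuations of the cumulated density}
Here $\E$ is the average with weight $w\Psi^2$. Define
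\be
s(x)=\frac1N\sum_j\sgn(x-z_j),\qquad r(x)=s(x)-\tanh x .
\ee
Suprema over $x$ are essential suprema. We claim that
\be
\E\sup_x|r(x)|^4\leq C/N^2,\qquad\sup_x|\E\,r(x)|\leq C/N .
\label{eq:fluct}
\ee

{\bf Proof:} We treat $x>0$; the other side is obtained by counting from the right.
Write $s=2n/N-1$, where $n(x)$ is the number of atoms in $(-\infty,x]$.

Put $j=\lceil M/2\rceil$. The order of the atoms is uniform, so $n(0)-j$ is binomial with $k$ trials and
a random success probability. This probability is the $j$-th smallest of $M$ uniform variables. It has mean $j/(M+1)$
and fourth central moment $O(M^{-2})$. Since $M\geq N/2$,
\be
|\E\,s(0^+)|\leq C/N,\qquad\E\,s(0^+)^4\leq C/N^2 .
\ee

The gaps are independent and exponential, so $n(x)$ is a birth process with rate $2\kappa n(N-n)$. Thus
\be
s(x)=s(0^+)+\kappa N\int_0^x(1-s^2)+{\cal M}(x),
\ee
where $\cal M$ is a martingale starting from zero. It has at most $N$ jumps, each of size $2/N$, so its
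quadratic variation is at most $4/N$. The Burkholder--Davis--Gundy inequality gives
$\E\sup|{\cal M}|^4\leq C/N^2$. Subtracting $\tanh x=\int_0^x(1-\tanh^2)$, we obtain
\be
r(x)=G(x)-\int_0^x\omega\,r,\qquad\omega=s+\tanh,
\label{eq:volterra}
\ee
with $G=s/N+(1-1/N)[s(0^+)+{\cal M}]$. The function $G$ satisfies both bounds (\ref{eq:fluct}).

The solution of Eq.(\ref{eq:volterra}) is
\be
r(x)=G(x)-\int_0^xdx'\,\omega(x')G(x')\exp\Big[-\int_{x'}^x\omega\Big].
\ee
The negative part $\omega_-$ is at most $1-\tanh$, whose integral is $\ln2$. Writing
$|\omega|=\omega+2\omega_-$ we get $\sup|r|\leq(2+4\ln2)\sup|G|$. This is the first bound.

For the second we average Eq.(\ref{eq:volterra}), using $\omega r=2r\tanh+r^2$, and solve for $\E\,r$ in the same way.
Since $\int_0^x(\cosh x'/\cosh x)^2dx'\leq1$, we find
$|\E\,r|\leq2\sup|\E\,G|+\sup\E\,r^2\leq C/N$. $\Box$

\subsection{One and two atoms out of the soliton}
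Let $Q=1-|\psi\rangle\langle\psi|$ and $A=\partial_z+\tanh z$. The kernel of $A$ is spanned by $\psi$, and
$AA^\dagger=1+p^2$. Consequently
\be
\|Q\varphi\|=\|(1+p^2)^{-1/2}A\varphi\|\leq\|A\varphi\| .
\label{eq:susy}
\ee
We regard $\Psi$ as a unit vector of $L^2(w\,dz)$. The weight does not depend on the observed atoms.
For $i\leq k$,
\be
A_i\Psi=R_i\Psi,\qquad R_i=\tanh z_i-\kappa\sum_{j\neq i}\sgn(z_i-z_j).
\ee
Write $R_1=R(z_1;Y)$ with $Y=(z_2,\ldots,z_N)$, and let $R_*(Y)=\sup_x|R(x;Y)|$.
We have $|R|\leq2$ and $|R(x;Y)+r(x)|\leq2/N$. So Eq.(\ref{eq:fluct}) gives
\be
\E R_*^4\leq C/N^2,\qquad\sup_x|\E R(x;Y)|\leq C/N .
\ee

\begin{itemize}\item{\sl One atom}\end{itemize}
Eq.(\ref{eq:susy}) gives at once
\be
\epsilon_1\equiv\|Q_1\Psi\|\leq(\E R_*^2)^{1/2}\leq C/\sqrt N .
\ee

\begin{itemize}\item{\sl Two atoms ($k\geq2$)}\end{itemize}
We have $A_1A_2\Psi=R_1R_2\Psi+2\kappa\,\delta(z_1-z_2)\Psi$. For the last term note that
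$\|(1+p^2)^{-1/2}\delta\|^2=1/2$. Also $|\partial_1\Psi|\leq\Psi$ implies
$\sup_x\Psi(x,Y)^2\leq\int dx\,\Psi(x,Y)^2$. We apply the equality in Eq.(\ref{eq:susy}) to atom 1 and
the inequality to atom 2:
\be
\epsilon_2\equiv\|Q_1Q_2\Psi\|\leq(\E R_*^4)^{1/2}+\sqrt2\,\kappa\leq C/N .
\ee

\begin{itemize}\item{\sl Coherence between the soliton and the other modes}\end{itemize}
Let $\Gamma_1$ be the one-body marginal of $\Gamma$. Split
$\Psi(x,Y)=\psi(x)\sigma(Y)+\Psi_\perp(x,Y)$, with $\Psi_\perp=Q_1\Psi$. Below, $dY$ includes the gauge.
The probability density of $Y$ is $\sigma^2+\|\Psi_\perp(\cdot,Y)\|^2$, so
\begin{align}
(A\Gamma_1\psi)(x)&=\int dY\,R(x;Y)\Psi(x,Y)\sigma(Y)\nonumber\\
&=\psi(x)\,\E R(x;Y)-\psi(x)\!\int\! dY\,R\,\|\Psi_\perp(\cdot,Y)\|^2+\int\! dY\,R\,\Psi_\perp\sigma .
\end{align}
The three terms have norms at most $C/N$, $2\epsilon_1^2$ and $(\E R_*^2)^{1/2}\epsilon_1$. Hence
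\be
\epsilon_0\equiv\|Q\Gamma_1\psi\|\leq C/N .
\ee

\subsection{The upper bound}
Let $\Pi_0$, $\Pi_1$ and $\Pi_{\geq2}$ project on the states with zero, one and at least two of the $k$ atoms
outside $\psi$. For $k=1$ we set $\epsilon_2=0$. From $1-\Pi_0\leq\sum_iQ_i$ and $\Pi_{\geq2}\leq\sum_{i<j}Q_iQ_j$ we get
\be
1-\langle\Phi|\Gamma|\Phi\rangle\leq k\epsilon_1^2,\qquad
\|\Pi_{\geq2}\Gamma\Phi\|\leq(\Tr[\Pi_{\geq2}\Gamma])^{1/2}\leq k\epsilon_2 .
\ee
By exchange symmetry,
$\|\Pi_1\Gamma\Phi\|=\sqrt k\,\sup_\varphi|\langle\varphi\otimes\psi^{\otimes(k-1)}|\Gamma|\Phi\rangle|$,
where $\varphi$ is a unit vector orthogonal to $\psi$. Introduce the projector
$\Pi'=1-\prod_{j=2}^k(1-Q_j)\leq\sum_{j=2}^kQ_j$. The matrix element equals
\be
\langle\varphi|\Gamma_1|\psi\rangle
-\big\langle\Pi'\Psi\big|\,(|\psi\rangle\langle\varphi|)_1\,\big|Q_1\Pi'\Psi\big\rangle .
\ee
Its modulus is at most $\epsilon_0+k\epsilon_1\epsilon_2$. Altogether
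\be
\|(1-\Gamma)\Phi\|\leq k\epsilon_1^2+\sqrt k\,(\epsilon_0+k\epsilon_1\epsilon_2)+k\epsilon_2\leq Ck/N,
\ee
which is Eq.(\ref{eq:key}).

Finally we split $\Gamma-|\Phi\rangle\langle\Phi|$ into four blocks with $\Pi_0$ and $1-\Pi_0$. Each block has trace
norm at most $\|(1-\Gamma)\Phi\|$. Thus $D(k,N)\leq2\|(1-\Gamma)\Phi\|\leq Ck/N$.

\subsection{Why no other mixture does better}
Let $2\leq k<N$. We measure the $k$ momenta. We then draw independent signs $\tau_i=\pm1$ with
means $\sin2p_i$, and form $S=k^{-1/2}\sum_i\tau_i$. The mean of any function of $S$ is the mean of a
function of the momenta, that is of an invariant observable. As in the urn problem of
\cite{DF}, we exploit a deficit of fluctuations. Our test function is $\min(S^2,L)$, with $L$ a constant.

In a Hartree state the signs are independent, with a common mean $\bar\tau$. For $\Phi$ this mean vanishes;
we write $\E_0$ for the corresponding average. For $|\bar\tau|<1$, the likelihood ratio of $|S|$ with respect to $\E_0$ is
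proportional to $\cosh(\sqrt k\,S\,\mathrm{artanh}\,\bar\tau)$, which is nondecreasing in $|S|$. Two nondecreasing
functions of $|S|$ have a nonnegative covariance. The cases $\bar\tau=\pm1$ follow by continuity. So in every mixture
\be
\langle\min(S^2,L)\rangle_{\rm mixture}\geq\E_0\min(S^2,L).
\label{eq:anderson}
\ee

In the exact state Eq.(\ref{eq:Wbound}) gives $\langle S^2\rangle\leq1-e^{-8}k/(2N)$. Let $\hat B\geq0$ be
the observable representing $\max(S^2-L,0)$. By Jensen's inequality
$\|\hat B\Phi\|^2\leq\E_0S^6/L\leq15/L$. We use the four blocks of $\Gamma$ again, and drop the nonnegative
contribution of the block orthogonal to $\Phi$:
\be
\Tr[\hat B\Gamma]\geq\langle\Phi|\hat B|\Phi\rangle-3\|(1-\Gamma)\Phi\|\,\|\hat B\Phi\| .
\ee
Subtracting this from $\langle S^2\rangle$, and using $\E_0S^2=1$ and Eq.(\ref{eq:key}),
\be
\langle\min(S^2,L)\rangle_{\rm exact}\leq\E_0\min(S^2,L)-\Big(\frac{e^{-8}}2-\frac C{\sqrt L}\Big)\frac kN .
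\ee
We fix $L$ so large that the bracket is at least $e^{-8}/4$. The test function lies between $0$ and $L$,
so comparison with Eq.(\ref{eq:anderson}) gives $D_*\geq e^{-8}k/(4LN)$. Theorem 2 is proved.

\section{Observing a finite fraction of the atoms}

\subsection{Legendre modes of the soliton}
From now on $\E$ refers to independent positions of density $\psi^2$, for which $\tanh z$ is uniform
on $(-1,1)$. The functions $h_n(z)=\sqrt{2n+1}\,P_n(\tanh z)$, with $P_n$ the Legendre polynomials,
form an orthonormal basis for this law. Define
\be
K(z,z')=\ln(2\cosh z)+\ln(2\cosh z')-1-|z-z'| .
\ee
One has $\int dz'\,|z-z'|\psi^2(z')=\ln(2\cosh z)$ and $\E\ln(2\cosh z)=1$. So $K$ has zero mean in each variable.

For $n\geq1$ the function $I_n(z)=\int dz'\,K(z,z')h_n(z')\psi^2(z')$ satisfies $-I_n''=h_n/\cosh^2z$. It has zero mean, and
zero slope at infinity. Legendre's equation reads $-h_n''=n(n+1)h_n/\cosh^2z$. Therefore $I_n=\lambda_nh_n$ and, in $L^2$,
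\be
K(z,z')=\sum_{n\geq1}\lambda_nh_n(z)h_n(z'),\qquad\lambda_n=\frac1{n(n+1)} .
\ee
This is the spectrum of the Anderson--Darling statistic \cite{AD}. Note that
\be
\lambda_1=\tfrac12,\qquad\sum_{n\geq1}\lambda_n=1,\qquad\prod_{n\geq2}(1-2\lambda_n)=\tfrac13 .
\label{eq:lambdas}
\ee
Inserting $K$ in Eq.(\ref{eq:Psi}) gives the exact factorization
\be
\Psi=\sqrt{c_N}\;e^{U}\prod_j\psi(z_j),\qquad U=\kappa\sum_{i<j}K(z_i,z_j),
\label{eq:jastrow}
\ee
where, by Stirling's formula,
\be
c_N={\cal N}^2(e/2)^N\sim\frac e2\sqrt{\frac{2\pi}N}.
\ee

Let $k/N\to\alpha\in(0,1)$. By the central limit theorem, $k^{-1/2}\sum_ih_n(x_i)$ and $M^{-1/2}\sum_jh_n(y_j)$
converge in law to independent standard Gaussian variables $\xi_n$ and $\eta_n$. Jointly with them,
\be
U\to\frac12\sum_{n\geq1}\lambda_n(\zeta_n^2-1),\qquad\zeta_n=\sqrt\alpha\,\xi_n+\sqrt{1-\alpha}\,\eta_n .
\label{eq:Ulim}
\ee
For finitely many modes this follows by completing the square in $\sum_{i<j}$ and using the law of large numbers.
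The modes $n>n_0$ contribute a centered term of variance at most $\sum_{n>n_0}\lambda_n^2$, uniformly in $N$.

\subsection{The limiting state}
We now choose a smooth gauge. Let $\gamma_V$ be the centered Gaussian density of variance $V$, and put
\be
w(y)=\frac{\gamma_1\big(\sqrt{3/M}\sum_j\tanh y_j\big)}{\int_{-\sqrt{3M}}^{\sqrt{3M}}\gamma_1}\;
\sqrt{\frac3M}\sum_j\frac1{\cosh^2y_j}.
\ee
The last factor is the derivative of the argument of $\gamma_1$ under a common shift, so $w$ is indeed a gauge.
Write $\sqrt w\,\Psi=J_N\prod_j\psi(z_j)$, so that $\E J_N^2=1$. Since $\E\cosh^{-2}z=2/3$,
Eqs.(\ref{eq:lambdas}--\ref{eq:Ulim}) show that $J_N$ converges in law to the positive variable $J$ given by
\be
J^2=\Big[\sqrt{2\pi(1-\alpha)}\;\gamma_1(\eta_1)\,e^{\zeta_1^2/2}\Big]
\prod_{n\geq2}\Big[\sqrt{1-2\lambda_n}\;e^{\lambda_n\zeta_n^2}\Big].
\label{eq:J}
\ee
The first bracket, multiplied by the Gaussian density of $(\xi_1,\eta_1)$, is
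\be
\gamma_1(\eta_1)\;\gamma_{1/(1-\alpha)}\Big(\xi_1-\sqrt{\tfrac\alpha{1-\alpha}}\,\eta_1\Big).
\label{eq:mode1}
\ee
Each bracket thus has mean one, and $\E J^2=1$ by monotone convergence. No norm is lost in the limit.
This is what turns convergence in law into convergence of state vectors, as we now show.

Following \cite{LNSS}, we label a symmetric state of $k$ atoms by the occupation numbers $u=(u_1,u_2,\ldots)$ of the
orbitals $h_n\psi$, $n\geq1$. This embeds it in a Fock space $\cal F$ independent of $k$, with $\Phi$ as the vacuum.
We represent $\cal F$ as the $L^2$ space of the Gaussian variables $\xi_n=a_n+a_n^\dagger$. The conjugate quadratures are
$\chi_n=i(a_n^\dagger-a_n)$. For a finitely supported sequence $t$ consider
\be
X_k(t)=\Big[\Big(1+k^{-1/2}\sum_nt_nh_n\Big)\psi\Big]^{\otimes k}
=\sum_{|u|\leq k}\Big[\frac{k!}{(k-|u|)!\,k^{|u|}}\Big]^{1/2}\frac{t^u}{\sqrt{u!}}\,|u\rangle,
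\label{eq:X}
\ee
in multi-index notation. The bracket is at most one and tends to one. So $X_k(t)$ converges in norm to
$e^{t\cdot a^\dagger}|0\rangle=e^{t\cdot\xi-t^2/2}$.

For real $t$ the random variable $X_k(t)/\Phi$ also converges in law to $e^{t\cdot\xi-t^2/2}$, as one sees by expanding its
logarithm. Its fourth moment is at most $(1+C_t/k)^k$, because the $h_n$ are bounded and centered.
The same holds for the $M$ other atoms. The product of these two variables with $J_N$ is bounded in $L^{4/3}$, hence
uniformly integrable. Therefore
\be
\langle X_k(t)\otimes X_M(t')|\sqrt w\,\Psi\rangle\to\E\big[J\,e^{t\cdot\xi-t^2/2}\,e^{t'\cdot\eta-t'^2/2}\big].
\ee
The exponential vectors span a dense subspace, so $\sqrt w\,\Psi\to J$ weakly in ${\cal F}\otimes{\cal F}$. All these vectors
have norm one, so the convergence is in norm. Tracing out the $\eta_n$ gives
\be
\|\Gamma-\Gamma_\infty\|_1\to0,\qquad\Gamma_\infty=\varrho_1\otimes\varrho,\qquad\varrho=\bigotimes_{n\geq2}\varrho_n .
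\label{eq:Ginf}
\ee
The factors are read from Eq.(\ref{eq:J}).

\begin{itemize}
\item{\sl The translation mode $n=1$.} For fixed $\eta_1$ the wavefunction of $\xi_1$ is the square root of a Gaussian
of variance $1/(1-\alpha)$, see Eq.(\ref{eq:mode1}). So $\chi_1$ has the law $\gamma_{1-\alpha}$.
\item{\sl The shape modes $n\geq2$.} The combination $\zeta_n$ is in a squeezed vacuum of variance $1/(1-2\lambda_n)$.
The orthogonal combination is in vacuum. So $\varrho_n$ is the centered Gaussian state with uncorrelated
quadratures and
\be
\langle\xi_n^2\rangle=1+\frac{2\alpha\lambda_n}{1-2\lambda_n},\qquad\langle\chi_n^2\rangle=1-2\alpha\lambda_n .
\label{eq:var}
\ee
\end{itemize}

\subsection{Averaging over translations}
We must check that Eqs.(\ref{eq:D},\ref{eq:F}) pass to the limit, with the rescaled momentum
$\tilde P=P\sqrt{3/k}$ becoming $\chi_1$. We use the overlap
\be
\Omega(a)=\int dz\,\psi(z)\psi(z-a)=\frac a{\sinh a}\leq e^{-c\min(a^2,|a|)} .
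\ee

The operator $e^{-i\theta\tilde P}$ shifts each atom by $a=\theta\sqrt{3/k}$. Since $-\psi'=h_1\psi/\sqrt3$, for fixed $\theta$,
\be
\langle X_k(t^*)|e^{-i\theta\tilde P}|X_k(t')\rangle
=\Big[1+\frac{-\theta^2/2+\theta(t_1-t_1')+t\cdot t'}k+o(1/k)\Big]^k .
\label{eq:gen}
\ee
The limit is the matrix element of $e^{-i\theta\chi_1}$ between the corresponding exponential vectors.

Fix a finite set of modes, and let $|t_n|,|t_n'|\leq1$; constants may now depend on this set. As the $h_n$ are bounded,
all one-body matrix elements of the shift are at most $C\Omega(a)$ in modulus. Those between $\psi$ and $h_n\psi$ are at most
$C\min(|a|,1)\Omega(a)$. For large $k$ and all $\theta$, the left-hand side of Eq.(\ref{eq:gen}) is thus bounded by
\be
\exp\big[C+C\sqrt k\min(|a|,1)-ck\min(a^2,|a|)\big]\leq C'e^{-|\theta|} .
\ee
Cauchy's formula and Eq.(\ref{eq:X}) then show that
$\langle u|e^{-i\theta\tilde P}|u'\rangle\to\langle u|e^{-i\theta\chi_1}|u'\rangle$ in $L^1(d\theta)$.
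By Fourier inversion the Gram matrix ${\cal G}_{uu'}(p)=\langle u(p)|u'(p)\rangle$ of the components at
$\tilde P=p$ converges, for each $p$, to that of the components at $\chi_1=p$.

Let $B\geq0$ be a fixed matrix on finitely many vectors $|u\rangle$, including the vacuum. With $B$ in place of $\Gamma$, the integrands
of Eqs.(\ref{eq:D},\ref{eq:F}) are
\be
\big\|{\cal G}^{1/2}(B-|0\rangle\langle0|){\cal G}^{1/2}\big\|_1\qquad\mbox{and}\qquad({\cal G}B{\cal G})_{00}^{1/2}.
\ee
They are continuous in $\cal G$ and bounded by $C\,\Tr\,{\cal G}$. The integral of $\Tr\,\cal G$ is the number of vectors,
both at finite $k$ and in the limit. The generalized dominated convergence theorem gives the convergence of both integrals.

Finally, by Eq.(\ref{eq:contract}) and the Cauchy--Schwarz inequality, replacing $\Gamma$ by $B$ changes $D$ by at most
$\|\Gamma-B\|_1/2$ and $F^{1/2}$ by at most $\|\Gamma-B\|_1^{1/2}$. We let $B$ approach $\Gamma_\infty$ and use Eq.(\ref{eq:Ginf}):
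\begin{align}
D(k,N)&\to\frac12\int dp\;\big\|\gamma_{1-\alpha}(p)\,\varrho-\gamma_1(p)\,|0\rangle\langle0|\big\|_1,
\label{eq:Dalpha}\\
F(k,N)&\to\Big(\int\sqrt{\gamma_{1-\alpha}\gamma_1}\Big)^2\langle0|\varrho|0\rangle
=\frac{2\sqrt{1-\alpha}}{2-\alpha}\,\langle0|\varrho|0\rangle .
\label{eq:Fprod}
\end{align}

\subsection{The fidelity in closed form}
The overlap of two Gaussian Wigner functions gives, with Eq.(\ref{eq:var}),
\be
\langle0|\varrho_n|0\rangle=\frac2{\sqrt{(1+\langle\xi_n^2\rangle)(1+\langle\chi_n^2\rangle)}}
=\left[\frac{1-2\lambda_n}{(1-\alpha\lambda_n)(1-(2-\alpha)\lambda_n)}\right]^{1/2}.
\ee
For $x=\ell(\ell+1)$ one has $n(n+1)-x=(n-\ell)(n+1+\ell)$. Euler's product and reflection formulas then give
\be
\Lambda(x)\equiv\prod_{n\geq1}(1-x\lambda_n)=\frac{\sin\pi\ell}{\pi x}
=-\frac{\cos\left(\frac\pi2\sqrt{1+4x}\right)}{\pi x}.
\ee
We remove the factors $n=1$ and use Eq.(\ref{eq:lambdas}):
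\be
\langle0|\varrho|0\rangle=\left[\frac{\alpha(2-\alpha)}{12\,\Lambda(\alpha)\Lambda(2-\alpha)}\right]^{1/2}.
\ee
With Eq.(\ref{eq:Fprod}) this is Eq.(\ref{eq:Falpha}).

For small $\alpha$ the limiting fidelity is $1-\alpha/18+O(\alpha^2)$. The slope has a simple meaning.
By Eq.(\ref{eq:var}), the mean number of atoms in the shape modes of $\Gamma_\infty$ is
\be
\sum_{n\geq2}\frac{\langle\xi_n^2\rangle+\langle\chi_n^2\rangle-2}4
=\sum_{n\geq2}\frac\alpha{(n-1)n(n+1)(n+2)}=\frac\alpha{18}.
\ee

\subsection{Does a superposition of rigid solitons give the ground state?}
For the spin singlet of \cite{Castin}, summing the Hartree states coherently gives the exact ground state.
The corresponding vector here is $\Psi_{\rm H}=\int da\prod_j\psi(z_j-a)$. By Eq.(\ref{eq:jastrow}),
\be
F_N\equiv\frac{\big(\pint\Psi\Psi_{\rm H}\big)^2}{\pint\Psi_{\rm H}^2}
=\frac{c_N\,(\E\,e^U)^2}{\int da\,\Omega(a)^N},\qquad\int da\,\Omega^N\sim\sqrt{\frac{6\pi}N}.
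\label{eq:FNexact}
\ee
To use the limit law (\ref{eq:Ulim}) we need $e^U$ to be uniformly integrable. Put
$H=\int da\prod_j\psi^{2/3}(z_j-a)$. H\"older's inequality gives
\be
c_N^{2/3}\,\E\,e^{4U/3}=\pint\Psi^{4/3}H\leq\Big(\pint H^3\Big)^{1/3}.
\ee
A second use of it gives
\be
\int dz\,[\psi(z)\psi(z-a)\psi(z-a')]^{2/3}\leq[\Omega(a)\Omega(a')\Omega(a-a')]^{1/3}.
\ee
Now $\pint H^3$ is the integral over $a$ and $a'$ of the $N$-th power of the left-hand side. As $\Omega\leq1$,
it is at most $(\int\Omega^{N/3})^2\leq C/N$. Since $c_N^{2/3}$ is of order $N^{-1/3}$, the mean $\E\,e^{4U/3}$ is bounded.

We may therefore pass to the limit: $\E\,e^U\to e^{-1/2}\Lambda(1)^{-1/2}$. Eq.(\ref{eq:FNexact}) gives
$F_N\to1/[2\sqrt3\,\Lambda(1)]$, which is Eq.(\ref{eq:FN}). Theorem 3 is proved.

\subsection{What one should remember}
\begin{itemize}
\item A rigid soliton at a random position describes $k$ atoms with an error of order at most $k/N$.
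For $k\geq2$ no mixture of Hartree states achieves a smaller order.
\item Superposing rigid solitons coherently misses about $2.7\%$ of the ground state, even for $N\to\infty$.
The squeezing of the Legendre shape modes accounts for this deficit.
\item If the shape is allowed to fluctuate as in Eq.(\ref{eq:f}), symmetry breaking is exact for all position
measurements and every $N$. For the full density matrix, a mixture of Hartree states is reached after adding a
Brownian phase noise of strength $m|g|/2\hbar^2$, and not before.
\end{itemize}

\end{document}
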